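\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{m-1}}
\newcommand{\Om}{\Omega}
\newcommand{\sm}{\setminus}
\newcommand{\ov}{\overline}
\newcommand{\vps}{\varepsilon}
\newcommand{\1}{{\bf 1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{One-sided uniqueness in the inverse problem of potential theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $\Om$ be a bounded domain of unit density in $\R^m$, $m\ge2$. We ask which geometric conditions on $\Om$ alone ensure that no other solid domain has the same exterior Newtonian potential. Convexity is such a condition, by a theorem of Gardiner and Sj\"odin. We show that star-shapedness is not, and neither is convexity in one direction. Thus the classical uniqueness theorems of Novikov and Sretenskii have no one-sided version. The counterexample is a nearly round body with a single, arbitrarily small dimple of bounded slope. We also prove that every small Lipschitz deformation of a convex $C^1$ domain is determined by its exterior potential. Hence, for star-shaped domains, uniqueness is first lost at a critical slope which is positive and finite.
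\end{abstract}
\begin{center}\textbf{Keywords}: Newtonian potential, inverse problem, star-shaped domain, obstacle problem.\end{center}

\section{Introduction}
Let $m\ge2$, and let $\Gamma$ be the usual fundamental solution of $-\Delta$ in $\R^m$. For a bounded function $\mu$ with compact support we put $V^\mu=\Gamma*\mu$. If $\mu=\1_\Om$ we write $V^\Om$. The exterior inverse problem of potential theory consists in recovering a body $\Om$ from the values of $V^\Om$ away from $\Om$. A ball and a concentric shell of the same measure cannot be told apart in this way, so cavities have to be excluded.

\begin{definition}
A bounded domain $\Om\subset\R^m$ is solid if it is the interior of $\ov\Om$, and $\R^m\sm\ov\Om$ is connected. A solid domain $\Om_1$ is determined if the only solid domain $\Om_2$ with
\begin{equation}\label{eq}
V^{\Om_1}=V^{\Om_2}\quad\text{on }\R^m\sm(\Om_1\cup\Om_2)
\end{equation}
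is $\Om_2=\Om_1$.
\end{definition}

The behaviour at infinity shows that \eqref{eq} forces $|\Om_1|=|\Om_2|$. The property of being determined is invariant under rigid motions and dilations.

The classical uniqueness theorems restrict both bodies. Novikov \cite{N} proved in 1938 that \eqref{eq} implies $\Om_1=\Om_2$ if the two domains are star-shaped about a common point. The corresponding result for two domains which are convex in a common direction goes back to Sretenskii \cite{Sr}. Here a set is called convex in the direction $e$ if its intersection with every line parallel to $e$ is connected. Shahgholian \cite{Sh} obtained uniqueness when $\Om_1\cap\Om_2$ is convex. On the negative side, Sakai \cite{Sa} found distinct Jordan domains whose potentials agree near infinity, which is a weaker requirement than \eqref{eq}. Accounts of the subject are given in \cite{I} and \cite{Z}.

Much less is known when the second body is an arbitrary solid domain. Balls are determined, see \cite{ASZ} and \cite{Z}. The strongest geometric result known to us is that of Gardiner and Sj\"odin \cite{GS}, who answered a question of Isakov by proving that every bounded convex domain is determined. This leaves the question whether the hypothesis of Novikov, or that of Sretenskii, suffices when it is imposed on one body only. The answer is negative, even when the two hypotheses hold together.

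For a positive, continuous function $f$ on the unit sphere we put
$$\Om_f=\{r\xi:\ \xi\in\Sp,\ 0\le r<f(\xi)\}.$$

\begin{theorem}\label{the1}
There exists $M(m)<\infty$ such that for every $\delta\in(0,\frac12)$ there is $f\in C^\infty(\Sp)$ with
$$|f-1|<\delta,\qquad |\nabla f|\le M(m),$$
for which $\Om_1=\Om_f$ is convex in the direction of the $x_m$-axis and is not determined. Moreover, the domain $\Om_2\ne\Om_1$ in \eqref{eq} can be chosen as the image of a ball under a $C^\infty$ diffeomorphism of $\R^m$, and such that $\Om_1\cup\Om_2$ is star-shaped.
\end{theorem}

The domain $\Om_1$ is a nearly round body with one small but steep dimple. The next theorem shows that the steepness is needed. It carries the conclusion of \cite{GS} beyond the class of convex sets.

\begin{theorem}\label{the2}
Let $D\subset\R^m$ be open, bounded and convex, with $C^1$ boundary. There exists $\vps(D)\in(0,\frac12)$ such that $\Psi(D)$ is determined whenever $\Psi:\R^m\to\R^m$ satisfies
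\begin{equation}\label{lip}
|\Psi(x)-\Psi(y)-(x-y)|\le\vps(D)|x-y|,\qquad x,y\in\R^m.
\end{equation}
\end{theorem}

The competitor $\Om_2$ is not assumed to be regular, or to be close to $D$. No curvature bound is imposed on $\Psi(D)$, which may have re-entrant corners at all scales.

\begin{definition}
The critical slope in dimension $m$ is
$$\mathfrak L_m=\sup\{L\ge0:\ \Om_f\text{ is determined whenever }\Lip(\log f)\le L\}.$$
\end{definition}

A one-sided version of Novikov's theorem would have given $\mathfrak L_m=\infty$. The result for convex domains gives no positive lower bound.

\begin{theorem}\label{the3}
For every $m\ge2$ we have $0<\mathfrak L_m<\infty$.
\end{theorem}

Our main tool is the obstacle problem, in the form known as partial balayage \cite{GuS}. For Theorem \ref{the1} we use a source which changes sign. Its negative part occupies a long, thin notch in a ball, and its positive part lies near the mouth of the notch. The positive part prevails locally, and pushes the free boundary over the mouth. The negative part has the larger mass, so the free boundary retreats into the ball somewhere else. This gives a body with one cavity, and the cavity is then opened at the place where the boundary has retreated. The competition between the two parts is controlled by a Green function estimate of van den Berg and Bucur \cite{vdBB}.

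For Theorem \ref{the2} we follow Gardiner and Sj\"odin \cite{GS} in comparing the two bodies with a partial balayage. In the convex case the shape of the latter is controlled by the reflection argument of Gustafsson and Sakai \cite{GuS}. This argument is not available for $\Psi(D)$, and we recover it after a blow-up.

Sections \ref{sec1}, \ref{sec2} and \ref{sec3} contain the proofs of Theorems \ref{the1}, \ref{the2} and \ref{the3} respectively.

\section{Proof of Theorem \ref{the1}}\label{sec1}
We write $B_r(x)$ for open balls, $B_r=B_r(0)$, and $\omega_m=|B_1|$. We begin with the facts about the obstacle problem which are used in both main proofs.

For every bounded function $\mu$ with compact support there is a unique compactly supported function $W_\mu\ge0$, with second derivatives in $L^p$ for all $p<\infty$, such that
\begin{equation}\label{obs}
\Delta W_\mu\le1-\mu,\qquad \Delta W_\mu=(1-\mu)\1_{\{W_\mu>0\}}\qquad\text{a.e.}
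\end{equation}
If $\mu\le a\1_{B_r}$ with $a\ge1$, then $W_\mu$ vanishes outside $B_{a^{1/m}r}$. One obtains $W_\mu$ by solving the obstacle problem in a large ball, and comparing with the radial solution for $a\1_{B_r}$. See \cite{GuS}, \cite{PSU}.

By a \emph{solution} in an open set $O$ we mean a non-negative $W\in C^1(O)$ with $\Delta W=\1_{\{W>0\}}$. We need three properties of solutions.

\begin{itemize}
\item[(O1)] A locally uniform limit of solutions is a solution, and the convergence holds in $C^1_{\rm loc}$. The free boundary $O\cap\partial\{W>0\}$ has measure zero \cite{C}, \cite{PSU}.

\item[(O2)] Let $W$ be a solution in $B_\rho(x)$, let $|\xi|=1$, and let $\gamma\in(0,1)$. Suppose that $\partial_\zeta W\le0$ for all $\zeta\in B_\gamma(\xi)$. Then in $B_{\rho/2}(x)$ the free boundary is a $C^\infty$ graph in the direction $\xi$, and $\{W>0\}$ lies below it. The derivatives of each order of this graph are bounded in terms of $m,\rho,\gamma$, and the outer normal $\nu$ satisfies $\nu\cdot\xi\ge\gamma$. See \cite{C} or \cite{PSU} for the $C^{1,\alpha}$ estimate, and \cite{KN}, \cite{DS} for the higher derivatives.

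\item[(O3)] Let $W\in C(\ov O)$ be a solution in $O$ with bounded support, and let $p\in O$. If $W(x)\le|x-p|^2/(2m)$ on $\partial O$, then $W(p)=0$. This is the maximum principle for $W-|x-p|^2/(2m)$, which is harmonic in $O\cap\{W>0\}$.
\end{itemize}

Put
$$I[g](x)=\frac2{m\omega_m}\int_{\R^m}|x-y|^{1-m}g(y)\,dy.$$
By comparison with a tangent half-space, the Dirichlet Green function of $B_r$ is at most $\frac2{m\omega_m}(r-|x|)|x-y|^{1-m}$. By rearrangement about $x$,
\begin{equation}\label{rear}
I[g]\le2a\Big(\frac{\|g\|_{L^1}}{a\omega_m}\Big)^{1/m}\qquad\text{if }0\le g\le a.
\end{equation}
Both estimates are taken from the proof of Theorem 3 in \cite{vdBB}. On the set $\{W_\mu>W_{\mu'}\}$ we have $-\Delta(W_\mu-W_{\mu'})\le\mu-\mu'$ by \eqref{obs}. The maximum principle therefore gives
\begin{equation}\label{comp}
W_\mu(x)-W_{\mu'}(x)\le(r-|x|)_+\,I[(\mu-\mu')_+](x)\qquad\text{if }\{W_\mu>0\}\subset B_r.
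\end{equation}

The first lemma is a form of Caffarelli's directional monotonicity argument \cite{C}.

\begin{lemma}\label{mono}
Let $W_n$ be solutions in $B_{3\rho}(x_0)$ which converge locally uniformly to $W$. Let $|\xi|=1$, and suppose that $\partial_\xi W<0$ wherever $W>0$. Then there is $\gamma>0$ such that, for all large $n$ and all $\zeta\in B_\gamma(\xi)$, we have $\partial_\zeta W_n\le0$ in $B_\rho(x_0)$.
\end{lemma}
\begin{proof}
We have $\partial_\xi W\le0$ everywhere, with a negative upper bound on the compact set $\ov{B_{2\rho}(x_0)}\cap\{W\ge\rho^2/(4m)\}$. So there is $C>0$ with $C\partial_\xi W+W\le\rho^2/(4m)$ in $B_{2\rho}(x_0)$. By (O1), for small $\gamma$ and large $n$,
$$C\partial_\zeta W_n+W_n\le\frac{\rho^2}{2m}\quad\text{in }B_{2\rho}(x_0),\qquad\zeta\in B_\gamma(\xi).$$
Let $y\in B_\rho(x_0)$ with $W_n(y)>0$. The function $C\partial_\zeta W_n+W_n-|x-y|^2/(2m)$ is harmonic in $B_\rho(y)\cap\{W_n>0\}$. It is non-positive on the boundary of this set, because $\nabla W_n=0$ on $\{W_n=0\}$. Hence it is non-positive at $y$.
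\end{proof}

The second lemma adapts the reflection argument of \cite{GuS} to unbounded supports.

\begin{lemma}\label{refl}
Let $|e|=1$ and $H=\{x\cdot e>0\}$. Let $W\in C^1(\R^m)$ satisfy $W\ge0$ and $\Delta W\le1$. Suppose that $W$ is a solution in $H$, that $W\le C(1+|x|^2)$ in $H$, and that
\begin{equation}\label{thin}
\{W>0\}\cap\{x\cdot e\ge\gamma|x|\}\quad\text{is bounded for every }\gamma>0.
\end{equation}
Then $\partial_eW<0$ in $H\cap\{W>0\}$.
\end{lemma}
\begin{proof}
Let $t>0$, and let $x^t$ be the mirror image of $x$ in $\{x\cdot e=t\}$. Put $z(x)=(W(x)-W(x^t))_+$ if $x\cdot e>t$, and $z(x)=0$ otherwise. Where $z>0$ we have $\Delta W=1$. So the continuous function $z$ is subharmonic in $\R^m$, and the mean value inequality gives
$$\sup_{B_r}z\le\frac{|\{z>0\}\cap B_{2r}|}{|B_r|}\sup_{B_{2r}}z.$$
By \eqref{thin} the quotient is at most $\frac18$ for large $r$. As $z$ grows at most quadratically, iteration gives $z=0$. Since $t$ is arbitrary, $\partial_eW\le0$ in $H$.

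The function $\partial_eW$ is harmonic in $H\cap\{W>0\}$. If it vanished at a point $x$ of this set, it would vanish on the component of $x$. Then $W(x+se)=W(x)>0$ for all $s\ge0$, which contradicts \eqref{thin}.
\end{proof}

We call $\mu$ \emph{admissible} if there is a positive $f\in C^\infty(\Sp)$ with
$$\supp\mu\subset\{W_\mu>0\}=\Om_f,$$
and we then write $f=f[\mu]$. In this case $\Delta W_\mu=\1_{\Om_f}-\mu$, so that $W_\mu=V^\mu-V^{\Om_f}$ and
\begin{equation}\label{quad}
V^{\Om_f}=V^\mu\quad\text{on }\R^m\sm\Om_f.
\end{equation}
Suppose that $W_\mu>0$ on $\{0\}\cup\supp\mu$, and that at every $x\in\partial\{W_\mu>0\}$,
\begin{equation}\label{crit}
\partial_\zeta W_\mu\le0\ \text{ near }x,\ \text{ for all }\zeta\text{ near }x/|x|.
\end{equation}
Then $\mu$ is admissible. Indeed, by (O2) the set $\{W_\mu>0\}$ has a smooth boundary with $\nu\cdot x>0$. Each ray from the origin thus crosses this boundary exactly once, and transversally.

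Admissibility is stable under small perturbations. Results of this type go back to Schaeffer \cite{Sc}.

\begin{lemma}\label{stab}
Let $\mu$ be admissible, let $f=f[\mu]$, and let $Z\subset\Om_f$ be compact. If $|\sigma_n|\le2\cdot\1_Z$ and $\|\sigma_n\|_{L^1}\to0$, then $\mu+\sigma_n$ is admissible for large $n$, and $f[\mu+\sigma_n]\to f$ in $C^2(\Sp)$.
\end{lemma}
\begin{proof}
The functions $W_n=W_{\mu+\sigma_n}$ are supported in a fixed ball. By \eqref{rear} and \eqref{comp} they converge uniformly to $W_\mu$. So they are eventually positive on any compact subset of $\Om_f$. By (O3), applied in small balls, they eventually vanish outside any neighbourhood of $\ov{\Om_f}$.

Let $x_0\in\partial\Om_f$ and $\xi=x_0/|x_0|$. Near $x_0$ the function $W_\mu$ is smooth in $\ov{\Om_f}$, and on the boundary $\nabla W_\mu=0$ and $D^2W_\mu=\nu\otimes\nu$. As $\nu(x_0)\cdot\xi>0$, it follows that $\partial_\xi W_\mu<0$ in $\Om_f$ near $x_0$. Lemma \ref{mono} provides $\gamma>0$ and a ball about $x_0$ in which $\partial_\zeta W_n\le0$ for $\zeta\in B_\gamma(\xi)$ and large $n$. We shrink this ball so that $x/|x|\in B_{\gamma/2}(\xi)$ in it.

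Finitely many of the concentric balls of half the radius cover $\partial\Om_f$. Hence \eqref{crit} holds, and $\mu+\sigma_n$ is admissible, for large $n$. By (O2) the functions $f[\mu+\sigma_n]$ are bounded in $C^3$. They converge uniformly to $f$, and therefore also in $C^2$.
\end{proof}

We now describe the notch. It is convenient to keep its size fixed and to make the ball large. Let $e_1,\dots,e_m$ be the standard basis. Fix a smooth, non-increasing function $\chi$ on $[0,\infty)$ with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$. For
$$0<\tau<\tfrac12,\qquad\ell=\tau^{-m},\qquad R\ge4\ell,$$
we put
$$\phi(\xi)=\ell\,\chi\big(R|\xi-e_m|/\tau\big),\qquad N=B_R\sm\Om_{R-\phi},$$
$$A=\ov{B_1\big((R-3)e_m+2e_1\big)},\qquad\beta=2^m\1_{B_{R/2}}.$$
Writing $x=(x',x_m)$, we have
\begin{equation}\label{notch}
N\subset\{|x'|<\tau,\ R-2\ell<x_m<R\},\qquad|N|\ge c(m)\,\ell\tau^{m-1}=c(m)/\tau.
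\end{equation}
The sets $\ov N$, $A$ and $\ov{B_{R/2}}$ are disjoint, and $A\subset\Om_{R-\phi}$.

The function $\beta$ is admissible, with $f[\beta]=R$. The function $W_\beta$ is radially non-increasing, and $-W_\beta'(r)=(R^m-r^m)/(mr^{m-1})$ for $R/2\le r\le R$. Hence
\begin{equation}\label{base}
W_\beta(x)\ge\tfrac18(R-|x|)_+^2.
\end{equation}
Also, as $R\to\infty$, we have $W_\beta(x)-\frac12(R-|x|)_+^2\to0$ uniformly on $\{|x|\ge R-s\}$, for each fixed $s$.

\begin{lemma}\label{dimple}
There exists $\tau=\tau(m)$ such that, for every $R\ge4\ell$, we have $|N|>|A|$ and
$$\mu=\beta+\1_A-\1_N$$
is admissible.
\end{lemma}
\begin{proof}
By \eqref{notch}, $|N|>|A|$ for small $\tau$.

We first bound $W_\mu$. Let $h\ge0$ be minimal with $\{W_\mu>0\}\subset B_{R+h}$. Since $I[\1_A]\le2$, inequality \eqref{comp} gives $W_\mu\le2h$ on $\partial B_R$. By (O3), with $O=\R^m\sm\ov{B_R}$, we have $W_\mu(p)=0$ if $|p|>R+(4mh)^{1/2}$. So $h\le4m$. Two applications of \eqref{comp} now yield
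\begin{equation}\label{two}
W_\beta-(R-|x|)_+I[\1_N]\le W_\mu\le W_\beta+(R+4m-|x|)_+I[\1_A].
\end{equation}
To estimate $I[\1_N](x)$ we use \eqref{rear} on $N\cap B_1(x)$. On the rest of $N$ we use $|x-y|^{1-m}\le\min\{1,|x_m-y_m|^{-1}\}$. By \eqref{notch} we obtain, uniformly in $x$ and $R$,
\begin{equation}\label{small}
I[\1_N]\le C(m)\big(\tau^{(m-1)/m}+\tau^{m-1}\log(1/\tau)\big).
\end{equation}
So the effect of the notch in \eqref{two} tends to $0$ with $\tau$, although its measure tends to infinity.

Suppose that the lemma is false. Then there are $\tau_n\to0$ and $R_n\ge4\ell_n$ for which the corresponding $\mu_n$ are not admissible. Put $W_n=W_{\mu_n}$. There are points $x_n$, with $W_n(x_n)=0$ and $|x_n|\le R_n+4m$, such that either $x_n\in\supp\mu_n$ or \eqref{crit} fails at $x_n$. By \eqref{base}, \eqref{two} and \eqref{small}, $|x_n|\ge R_n-o(1)$. After passing to a subsequence we are in one of two cases.

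\smallskip
{\bf Case 1.} Suppose that $|x_n-R_ne_m|\to\infty$ and $\xi_n=x_n/|x_n|\to\xi$. By \eqref{notch}, the distance from $x_n$ to $\supp\mu_n$ tends to infinity. By \eqref{two} and \eqref{small}, the functions $W_n(R_n\xi_n+x)$ converge locally uniformly to $\frac12(-x\cdot\xi)_+^2$. Lemma \ref{mono}, with $x_0=0$ and $\rho=5m$, shows that \eqref{crit} holds at $x_n$ for large $n$. This is a contradiction.

\smallskip
{\bf Case 2.} Suppose that $x_n-R_ne_m\to x_0$. The functions $W_n(R_ne_m+x)$ and their Laplacians are locally bounded, uniformly for large $n$. So a subsequence converges in $C^1_{\rm loc}(\R^m)$ to some $W\ge0$, with $W(x_0)=0$. By \eqref{obs}, \eqref{notch}, \eqref{two} and \eqref{small},
$$W\ge\tfrac12(-x_m)_+^2,\qquad\Delta W\le1-\1_{B_1(2e_1-3e_m)}.$$
In $\{x_m>0\}$ the function $W$ is a bounded solution, and it vanishes for $x_m\ge4m$.

In $\{x_m<0\}$ the function $W-\frac12x_m^2$ is non-negative and superharmonic. It is not harmonic, so it is positive. At a zero of $W$ on $\{x_m=0\}$ this function would vanish together with its gradient, contrary to Hopf's lemma. Hence $W>0$ on $\{x_m\le0\}$, and $x_0\cdot e_m>0$. In particular $x_n\notin\supp\mu_n$ for large $n$.

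By Lemma \ref{refl}, $\partial_{e_m}W<0$ in $\{W>0\}\cap\{x_m>0\}$. We apply Lemma \ref{mono} in a small ball about $x_0$. Since $x_n/|x_n|\to e_m$, property \eqref{crit} holds at $x_n$ for large $n$. This is again a contradiction.
\end{proof}

\noindent{\it Proof of Theorem \textup{\ref{the1}}.}
Let $\tau$ and $\mu$ be as in Lemma \ref{dimple}, let $R\ge4\ell$, and put $f_0=f[\mu]$. By \eqref{quad}, the notched ball $\Om_{R-\phi}$ and the set $\Om_{f_0}\sm A$ have the same potential outside their union. The second set has the cavity $A$. We shall open this cavity by a thin channel, and correct the resulting error by a fixed point argument.

We have $\ov N\cup A\subset\Om_{f_0}$, and
$$|\Om_{f_0}|=\int\mu=|B_R|+|A|-|N|<|B_R|.$$
So there is a ball $b=B_\rho(p)$ with $\ov b\subset B_R\sm\ov{\Om_{f_0}}\subset\Om_{R-\phi}$. Fix a compact set $Z\subset\Om_{f_0}$ whose interior contains $\ov N\cup A$. Fix also a connected open set $G_0$ with
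$$A\cup\{p\}\subset G_0,\qquad\ov{G_0}\subset\Om_{R-\phi}.$$
For smooth $f_1$ close to the constant $R$ put $N(f_1)=\Om_{f_1}\sm\Om_{f_1-\phi}$. There is $\eta\in(0,1)$ such that $\|f_1-R\|_{C^2}\le\eta$ has the following consequences.
\begin{itemize}
\item[(a)] $\ov{G_0}\subset\Om_{f_1-\phi}$ and $N(f_1)\subset Z$.
\item[(b)] The function $\beta+\1_A-\1_{N(f_1)}$ is admissible, and $f_2=f[\beta+\1_A-\1_{N(f_1)}]$ satisfies
$$\|f_2-f_0\|_{C^2}\le1,\qquad Z\subset\Om_{f_2},\qquad b\cap\Om_{f_2}=\emptyset.$$
\item[(c)] $\Om_{f_1}$ is convex. The outer normal of $\Om_{f_1-\phi}$ satisfies $\nu\cdot e_m>0$ at all boundary points $x$ with $x/|x|\in\supp\phi$.
\end{itemize}
Property (a) is clear, and (b) follows from Lemma \ref{stab}. For (c), note that $R-\phi$ is a non-decreasing function $F$ of the angle $\vartheta$ between $\xi$ and $e_m$. If $f_1=R$, then $\nu\cdot e_m$ is a positive multiple of $F\cos\vartheta+F'\sin\vartheta$, which is positive on $\supp\phi$. This, and the positive curvature of the sphere, persist under small $C^2$ perturbations.

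Join $p$ to $A$ by a polygonal path in $G_0$. Let $G\subset G_0$ be a connected open neighbourhood of the union of $A$ and this path, and put
$$\mathcal E=\{g\in L^1(\R^m):\ |g|\le\1_{G\sm A}\}.$$
We take $|G\sm A|$ so small that, by Lemma \ref{stab}, for every $g\in\mathcal E$ the function $\beta+g$ is admissible and $\|f[\beta+g]-R\|_{C^2}\le\eta$.

Next we fix a $C^\infty$ diffeomorphism $\Xi$ of $\R^m$ which is the identity outside a compact subset of $G$, and which satisfies $A\subset\Xi(b)$. To obtain it, first move $p$ to the centre of $A$ by a flow supported in $G$. Then expand radially about that centre, within a ball slightly larger than $A$.

For $g\in\mathcal E$ let $f_1=f[\beta+g]$, let $f_2$ be as in (b), and put
$$T(g)=\1_{\Xi(\Om_{f_2})}-\1_{\Om_{f_2}}+\1_A.$$
This function vanishes outside $G$. It also vanishes on $A$, because $A\subset\Om_{f_2}$, while $A\subset\Xi(b)$ is disjoint from $\Xi(\Om_{f_2})$. On $G\sm A$ we have $|T(g)|\le1$. So $T$ maps the closed, convex set $\mathcal E\subset L^1$ into itself. It is continuous, by Lemma \ref{stab} applied to $\beta+g$ and to $\beta+\1_A-\1_{N(f_1)}$. Its range is relatively compact, since the functions $f_2$ are bounded in $C^2$. By Schauder's theorem there is $g\in\mathcal E$ with $T(g)=g$. For this $g$ we put
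$$\Om_1=\Om_{f_1-\phi},\qquad\Om_2=\Xi(\Om_{f_2}).$$

Both sets are images of a ball under smooth diffeomorphisms of $\R^m$, so they are solid. They are distinct, since $A\subset\Om_1\sm\Om_2$. The sets $\Om_2$ and $\Om_{f_2}$ differ only within $G\subset\Om_1$, and $N(f_1)\subset\Om_{f_2}$. Therefore
$$\Om_1\cup\Om_2=\Om_1\cup\Om_{f_2}=\Om_{f_1}\cup\Om_{f_2},$$
which is star-shaped. Outside this set, \eqref{quad} and $T(g)=g$ give
\begin{align*}
V^{\Om_1}&=V^{\Om_{f_1}}-V^{N(f_1)}=V^\beta+V^g-V^{N(f_1)},\\
V^{\Om_2}&=V^{\Om_{f_2}}-V^A+V^g=V^\beta+V^g-V^{N(f_1)}.
\end{align*}
This is \eqref{eq}.

Suppose that a line parallel to $e_m$ meets $\Om_1$ in at least two intervals. Let $x$ be the lower end point of an interval which lies above another one. Then $\nu(x)\cdot e_m\le0$. By convexity $x\in\Om_{f_1}$, so $\phi(x/|x|)>0$. This contradicts (c). Hence $\Om_1$ is convex in the direction $e_m$.

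Finally we dilate by $1/R$. The function $f=(f_1-\phi)/R$ satisfies
$$|f-1|\le\frac{\ell+1}R,\qquad|\nabla f|\le1+\frac\ell\tau\|\chi'\|_{L^\infty}=:M(m).$$
The theorem follows on taking $R$ large.
\hspace*{\fill}$\square$

\section{Proof of Theorem \ref{the2}}\label{sec2}
If $W\ge0$ and $|\Delta W|\le1$ in $\R^m$, and $W(x_0)=0$, then Harnack's inequality gives
\begin{equation}\label{growth}
W(x)\le C(m)|x-x_0|^2,\qquad x\in\R^m.
\end{equation}
A positive superharmonic function cannot vanish this fast at the vertex of a wide cone.

\begin{lemma}\label{cone}
Let $|\xi|=1$, $r>0$ and $\mathcal C=\{x:\ 0<|x|\le r,\ x\cdot\xi\ge(2m)^{-1/2}|x|\}$. If $W$ is continuous, positive and superharmonic in an open set containing $\mathcal C$, then $t^{-2}W(t\xi)\to\infty$ as $t\downarrow0$.
\end{lemma}
\begin{proof}
Let $q=(x\cdot\xi)^2-|x|^2/(2m)$, $s=1/(m+2)$ and $v=|x|^{-s}q$. In $\mathcal C$ we have $0\le q\le|x|^2$, and so
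$$\Delta v=|x|^{-s}\Big(1-s(m+2-s)\frac q{|x|^2}\Big)\ge0.$$
The function $v$ vanishes on the lateral boundary and at the vertex. By the maximum principle $W\ge cv$ in $\mathcal C$ for some $c>0$.
\end{proof}

The main step is to show that partial balayage from $\Psi(D)$ never encloses a cavity.

\begin{lemma}\label{nocav}
There is $\vps(D)\in(0,\frac12)$ with the following property. Let $\Psi$ satisfy \eqref{lip}, let $\Om=\Psi(D)$, and let $\1_\Om\le\mu\le2\cdot\1_\Om$ with $\int\mu>|\Om|$. Then $W_\mu>0$ on $\ov\Om$, and the interior of $\{W_\mu=0\}$ is connected.
\end{lemma}
\begin{proof}
The map $\Psi$ is a homeomorphism of $\R^m$, and $\Lip(\Psi^{-1}-{\rm id})\le2\vps(D)$. By \eqref{obs} we have $|\Delta W_\mu|\le1$, and $W_\mu$ is a solution outside $\ov\Om$. In $\Om$ it is superharmonic and not harmonic, hence positive. Since $\partial D$ is $C^1$, for small $\vps(D)$ each point of $\partial\Om$ is the vertex of a translate, contained in $\Om$, of a cone as in Lemma \ref{cone}. So \eqref{growth} shows that $W_\mu>0$ on $\partial\Om$.

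Suppose that the second assertion fails for every choice of $\vps(D)$. Then there are maps $\Psi_n$ with $\vps_n=\Lip(\Psi_n-{\rm id})\to0$, sets $\Om_n=\Psi_n(D)$ and functions $W_n=W_{\mu_n}$, such that the interior of $\{W_n=0\}$ has a bounded component $E_n$. Let $x_n$ be a point of $\ov{E_n}$ at maximal distance $d_n>0$ from $\Om_n$, and let $y_n\in\partial\Om_n$ be nearest to $x_n$. The supports of the $W_n$ have uniformly bounded diameters, so $(d_n)$ is bounded. Below we pass to subsequences without relabelling.

\smallskip
{\bf Step 1.} We describe the blow-ups at $y_n$. Let $(r_n)$ be positive and bounded, and let $z_n=\Psi_n^{-1}(y_n)\in\partial D$. The set $(\Om_n-y_n)/r_n$ is the image of $(D-z_n)/r_n$ under a homeomorphism which moves each $x$ by at most $\vps_n|x|$. Hence it converges to an open, convex set $D_\infty$ with $C^1$ boundary and $0\in\partial D_\infty$. By this we mean that compact subsets of $D_\infty$, and of its exterior, eventually lie in the rescaled sets, and in their exteriors, respectively. If $r_n\to0$, then $D_\infty$ is a half-space, whose outer normal is the limit of the normals of $D$ at $z_n$. Otherwise $D_\infty$ is homothetic to $D$.

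Take $r_n=d_n$, and put
$$\tilde\Om_n=\frac{\Om_n-y_n}{d_n},\qquad\tilde W_n(x)=\frac{W_n(y_n+d_nx)}{d_n^2},\qquad\xi_n=\frac{x_n-y_n}{d_n}.$$
We may assume that $\xi_n\to e$, where $|e|=1$. The ball $B_1(\xi_n)$ does not meet $\tilde\Om_n$. So $B_1(e)$ does not meet $D_\infty$, and by convexity $D_\infty\subset\{x\cdot e<0\}$. By \eqref{growth},
\begin{equation}\label{gr2}
\tilde W_n(x)\le C(m)|x-\xi_n|^2.
\end{equation}
Hence $\tilde W_n\to W$ in $C^1_{\rm loc}(\R^m)$. The limit is non-negative, grows at most quadratically, satisfies $\Delta W\le1$, and is a solution in $\{x\cdot e>0\}$.

\smallskip
{\bf Step 2.} We claim that for every $\eta>0$ there is $S$ such that, for all large $n$,
\begin{equation}\label{sub}
\tilde W_n(x)\le\eta|x|^2,\qquad x\in\partial\tilde\Om_n,\ |x|\ge S.
\end{equation}
Otherwise, along a subsequence, there are $p_n\in\partial\Om_n$ such that $r_n=|p_n-y_n|$ satisfies $r_n/d_n\to\infty$ and $W_n(p_n)>\eta r_n^2$. We blow up at the scale $r_n$, and call the limiting convex set $D'$. By \eqref{growth}, the functions $r_n^{-2}W_n(y_n+r_nx)$ converge locally uniformly to a function $W'$ with $0\le W'\le C(m)|x|^2$. This function is superharmonic in $D'$, and $W'\ge\eta$ at a point of $\partial D'$. So $W'>0$ in $D'$. As $\partial D'$ is $C^1$ at the origin, this contradicts Lemma \ref{cone}.

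\smallskip
{\bf Step 3.} We show that $W$ satisfies \eqref{thin}. If $d_n$ has a positive limit, then $W$ has compact support. So assume that $d_n\to0$. Then $D_\infty=\{x\cdot e<0\}$, and the outer normals of $D$ at $z_n$ converge to $e$. Let $\gamma\in(0,1)$. Since $D$ is convex and $\vps_n\to0$, for large $n$ the closure of $\tilde\Om_n$ lies in the cone $\{x\cdot e\le\frac\gamma2|x|\}$. There is $c=c(\gamma)>0$ such that
$$|x-p|\ge c(|x|+|p|)\qquad\text{if }x\cdot e\le\tfrac\gamma2|x|\text{ and }p\cdot e\ge\gamma|p|.$$
Take $\eta=c^2/(2m)$ in \eqref{sub}. Let $p\cdot e\ge\gamma|p|$ and $\eta|p|^2\ge C(m)(S+1)^2$. By \eqref{gr2} for $|x|\le S$, and by \eqref{sub} for $|x|\ge S$, we have for large $n$
$$\tilde W_n(x)\le\frac{|x-p|^2}{2m},\qquad x\in\partial\tilde\Om_n.$$
Property (O3), in the exterior of $\tilde\Om_n$, gives $\tilde W_n(p)=0$. Hence $W(p)=0$, which proves \eqref{thin}.

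\smallskip
{\bf Step 4.} By Lemma \ref{refl}, $\partial_eW<0$ in $\{W>0\}\cap\{x\cdot e>0\}$. By Lemma \ref{mono}, $\partial_e\tilde W_n\le0$ in $B_{1/4}(e)$ for large $n$. Let $\tilde E_n=(E_n-y_n)/d_n$. If $y\in\tilde E_n\cap B_{1/8}(e)$, then the segment from $y$ to $y+e/8$ lies in the interior of $\{\tilde W_n=0\}$, and hence in $\tilde E_n$. So $\xi_n+e/8$ belongs to the closure of $\tilde E_n$. The distance from this point to $\tilde\Om_n$ has lower limit at least $9/8$. By the choice of $x_n$ it is at most $1$. This contradiction proves the lemma.
\end{proof}

\noindent{\it Proof of Theorem \textup{\ref{the2}}.}
Let $\vps(D)$ be as in Lemma \ref{nocav}. The domain $\Om_1=\Psi(D)$ is solid. Let $\Om_2$ be a solid domain which satisfies \eqref{eq}, and put $U=\Om_1\cup\Om_2$ and $P=\Om_1\sm\Om_2$.

If $|P|=0$, then also $|\Om_2\sm\Om_1|=0$, because the two measures agree. The two open sets then have the same closure. Being solid, they are equal.

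Suppose that $|P|>0$. Put
$$\mu=\1_{\Om_1}+\1_P,\qquad W=W_\mu,\qquad u=V^{\Om_1}-V^{\Om_2}.$$
The function $u$ is continuous and vanishes outside $U$. By Lemma \ref{nocav}, $W>0$ on $\ov{\Om_1}$. Hence
\begin{equation}\label{diff}
\Delta u=\1_U-\mu,\qquad\Delta(W-u)=\1_{\{W>0\}}-\1_U.
\end{equation}
The open set $\{u>W\}$ lies in $U$, where $u-W$ is subharmonic. So it is empty, and $u\le W$.

Let $E$ be the interior of $\{W=0\}$, which is connected by Lemma \ref{nocav}. In $E$ we have $u\le0$ and $\Delta u=\1_U\ge0$, and $u$ vanishes near infinity. By the strong maximum principle $u=0$ in $E$, so $|U\cap E|=0$. By (O1) the boundary of $\{W>0\}$ has measure zero. Therefore $\1_U\le\1_{\{W>0\}}$ almost everywhere. By \eqref{diff}, the compactly supported function $W-u\ge0$ is subharmonic. Hence $u=W$.

It follows that $u>0$ on $\partial\Om_1$. So $\partial\Om_1\subset U$, that is, $\partial\Om_1\subset\Om_2$. The set $\R^m\sm\ov{\Om_2}$ is connected and unbounded, and does not meet $\partial\Om_1$. So it does not meet $\Om_1$. Thus $\Om_1$ lies in the interior of $\ov{\Om_2}$, which is $\Om_2$. This contradicts $|P|>0$.
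\hspace*{\fill}$\square$

\section{Proof of Theorem \ref{the3}, and further remarks}\label{sec3}
\noindent{\it Proof of Theorem \textup{\ref{the3}}.}
We use the geodesic distance on $\Sp$. The functions in Theorem \ref{the1} satisfy $\Lip(\log f)\le2M(m)$. Hence $\mathfrak L_m\le2M(m)$.

Conversely, let $\Lip(\log f)\le L\le1$. After a dilation $f$ takes the value $1$, and then $|f-1|+|\nabla f|\le CL$ almost everywhere, with an absolute constant $C$. The map $\Psi(r\xi)=rf(\xi)\xi$ sends $B_1$ onto $\Om_f$, and
$$D\Psi-{\rm Id}=(f-1)\,{\rm Id}+\xi\otimes\nabla f.$$
So Theorem \ref{the2} applies when $CL\le\vps(B_1)$, and $\mathfrak L_m>0$.
\hspace*{\fill}$\square$

\begin{remark}{\rm
By interpolation, the functions in Theorem \ref{the1} satisfy $\|f-1\|_{C^{0,\alpha}}\le C(m)\delta^{1-\alpha}$ for $0<\alpha<1$. Together with the proof of Theorem \ref{the3} this gives the following, for $0<\alpha\le1$. All domains $\Om_f$ with $f$ sufficiently close to $1$ in $C^{0,\alpha}$ are determined if and only if $\alpha=1$.}
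\end{remark}

\begin{remark}{\rm
Let $B$ be a ball containing the closures of the two domains in Theorem \ref{the1}, and let $v_i\in H^1_0(B)$ solve $-\Delta v_i=\1_{\Om_i}$. Then $v_1-v_2=V^{\Om_1}-V^{\Om_2}$, which vanishes near $\partial B$. So the boundary flux does not identify a smooth, star-shaped source of unit strength, even among sources diffeomorphic to a ball.}
\end{remark}

\begin{remark}{\rm
The constants $M(m)$ and $\vps(D)$ come from compactness arguments, and we do not know the value of $\mathfrak L_m$. The $C^1$ hypothesis on $D$ is used in Lemma \ref{nocav}, and we do not know whether Theorem \ref{the2} holds for convex polytopes.}
\end{remark}

\begin{thebibliography}{99}

\bibitem{ASZ} D. Aharonov, M. M. Schiffer, L. Zalcman, Potato kugel. Israel J. Math. 40 (1981), 331--339.

\bibitem{vdBB} M. van den Berg, D. Bucur, Sign changing solutions of Poisson's equation. Proc. Lond. Math. Soc. 121 (2020), 513--536.

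\bibitem{C} L. A. Caffarelli, The obstacle problem revisited. J. Fourier Anal. Appl. 4 (1998), 383--402.

\bibitem{DS} D. De Silva, O. Savin, A note on higher regularity boundary Harnack inequality. Discrete Contin. Dyn. Syst. 35 (2015), 6155--6163.

\bibitem{GS} S. J. Gardiner, T. Sj\"odin, Convexity and the exterior inverse problem of potential theory. Proc. Amer. Math. Soc. 136 (2008), 1699--1703.

\bibitem{GuS} B. Gustafsson, M. Sakai, Properties of some balayage operators, with applications to quadrature domains and moving boundary problems. Nonlinear Anal. 22 (1994), 1221--1245.

\bibitem{I} V. Isakov, Inverse source problems. Mathematical Surveys and Monographs 34, American Mathematical Society, Providence, RI (1990).

\bibitem{KN} D. Kinderlehrer, L. Nirenberg, Regularity in free boundary problems. Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 4 (1977), 373--391.

\bibitem{N} P. S. Novikov, Sur le probl\`eme inverse du potentiel. Dokl. Akad. Nauk SSSR 18 (1938), 165--168.

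\bibitem{PSU} A. Petrosyan, H. Shahgholian, N. Uraltseva, Regularity of free boundaries in obstacle-type problems. Graduate Studies in Mathematics 136, American Mathematical Society, Providence, RI (2012).

\bibitem{Sa} M. Sakai, A moment problem on Jordan domains. Proc. Amer. Math. Soc. 70 (1978), 35--38.

\bibitem{Sc} D. G. Schaeffer, A stability theorem for the obstacle problem. Adv. Math. 17 (1975), 34--47.

\bibitem{Sh} H. Shahgholian, Convexity and uniqueness in an inverse problem of potential theory. Proc. Amer. Math. Soc. 116 (1992), 1097--1100.

\bibitem{Sr} L. N. Sretenskii, On the uniqueness of determination of the shape of an attracting body from the values of its external potential (Russian). Dokl. Akad. Nauk SSSR 99 (1954), 21--22.

\bibitem{Z} L. Zalcman, Some inverse problems of potential theory. Contemp. Math. 63 (1987), 337--350.

\end{thebibliography}
\end{document}
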